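\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sump}{\sideset{}{'}\sum}
\allowdisplaybreaks
\begin{document}
\begin{center}
{\large\bf Three-loop calculation of the spin-stiffness of the
two-dimensional Heisenberg model}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the finite-size spin-stiffness of the two-dimensional classical
Heisenberg model to three loops, one order beyond previous work. The result is
in closed form for any number of spin components, any shape of torus and any
direction of the twist, and it extends to all compact irreducible symmetric
spaces. It gives a parameter-free relation between the stiffness and $\xi/L$.
It also gives exact values for the three-loop constants of the mass gap on a
strip, two of which had been obtained numerically to three digits.

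PACS numbers: 11.10.Gh, 11.10.Lm, 75.10.Hk
\end{abstract}

Two-dimensional magnets with a non-Abelian symmetry are described at low
temperature by an asymptotically free nonlinear sigma model. Their correlation
length $\xi$ grows exponentially with $1/T$, so a low-temperature simulation has
size $L\ll\xi$ and meets the theory only through finite-size quantities.
Caffarel, Azaria, Delamotte and Mouhanna \cite{CADM} showed that the
spin-stiffness is well suited to this purpose. What can be learnt from it depends
on how many terms of its expansion in $1/\ln(\xi/L)$ are known. Here we obtain
the three-loop term.

Consider $N$-component unit spins on a periodic $L\times L$ lattice, with
\begin{equation}
H=-J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j .
\end{equation}
Let $F(\theta)$ be the free energy, in units of $T$, when the spins are rotated
in a fixed plane by an angle $\theta$ across one period. We set
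\begin{equation}
\rho_s=\frac N2\,\frac{\partial^2F}{\partial\theta^2}\bigg|_{\theta=0}.
\end{equation}
The factor $N/2$ compensates for the free rotation of the magnetization in a
periodic system. For $N=3$ the renormalization group predicts \cite{Chak,BKJZ}
\begin{equation}
\rho_s\sim\frac1{2\pi}\ln\frac\xi L+\frac1{2\pi}\ln\ln\frac\xi L ,
\label{old}
\end{equation}
which is the law tested in \cite{CADM}.

Our general result is Eq.~(\ref{main}) below. For the Heisenberg model on a
square, in the scaling region, it reads
\begin{equation}
\ln\frac\xi L=R-\ln R-C_0+\frac{1-2K}{4R}
+\Big(\frac12-\frac{2K}3+\frac{\zeta(3)}4\Big)\frac1{R^2}+O(R^{-3}).
\label{heis}
\end{equation}
Here $R=2\pi\rho_s$, $\xi$ is the inverse mass gap, $K$ is Catalan's constant, and
$$
C_0=\ln\frac{8\,\Gamma(1/4)^2}{\sqrt\pi}-\gamma_E-\frac32=2.0059\ldots
$$
The first two terms of (\ref{heis}) give (\ref{old}). The term in $R^{-2}$ is new.

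The most precise earlier calculations that we know stop at two loops. Molke and
Wolff \cite{MW} treated the square lattice, and Niedermayer and Weisz \cite{NW}
treated rectangular boxes. Their order corresponds to the term in $1/R$. The
renormalization group functions are known to four loops \cite{BW} and now to
five \cite{five}, but they do not determine finite-size amplitudes. A massive
continuum limit has recently been constructed for $N=3$ \cite{OA}; that work
addresses existence rather than higher orders. The calculation below is a loop
expansion in the continuum, like that of \cite{NW}, and we prove no
non-perturbative bound on its remainder.\\

{\sl Results.} Take a torus with periods $L$ and $\tau L$ and area $V$. The action is
$(2g_0^2)^{-1}\int(\partial_\mu{\bf S}+\lambda u_\mu{\sf T}{\bf S})^2$, where $u$ is
a unit vector and ${\sf T}$ generates a plane rotation. The stiffness along $u$ is
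$\rho_s=(N/2V)\,\partial_\lambda^2F$ at $\lambda=0$. Let $\vartheta_p$ be the angle
from $u$ to the momentum $p$, and define the Eisenstein series
$$
e_s=\Big(\frac{2\pi}V\Big)^{s}\sum_{p\ne0}\frac1{p^{2s}},\quad
h_s=\Big(\frac{2\pi}V\Big)^{s}\sum_{p\ne0}\frac{e^{2i\vartheta_p}}{p^{2s}},\quad
\hat h=\Big(\frac{2\pi}V\Big)^{2}\sum_{p\ne0}\frac{e^{4i\vartheta_p}}{p^{4}} .
$$
The sum $h_1$ is defined by continuation in $s$. Let $\nu=N-2$, and let
$t=g^2/2\pi$ be the $\overline{\rm MS}$ coupling at the scale
\begin{equation}
\mu=4\pi e^{-\gamma_E}|\eta_D(\tau)|^2/L ,
\label{mu}
\end{equation}
where $\eta_D$ is Dedekind's function. Then
\begin{align}
2\pi\rho_s={}&\frac1t-\nu\big(\tfrac12+\Re h_1\big)
+\nu t\big[-\tfrac12+(2\nu+1)e_2-|h_1|^2+2(\nu-2)\Re h_2\big]\nonumber\\
&+\nu t^2\,(r_0+\nu r_1+\nu^2r_2)+O(t^3),\label{main}
\end{align}
with
\begin{align*}
r_0={}&-\tfrac12-\tfrac38\zeta(3)+2e_2-3e_3-|h_1|^2\\
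&+\Re\big[(\tfrac34-6e_2-|h_1|^2)h_1-11h_2+18h_3-(6h_2+\hat h)\bar h_1\big],\\
r_1={}&-\tfrac{13}{24}+\tfrac38\zeta(3)+\tfrac{13}2e_2-10e_3-|h_1|^2\\
&+\Re\big[8e_2h_1+3h_2-3h_3+(8h_2-2\hat h)\bar h_1\big],\\
r_2={}&-3e_3-3\Re h_3 .
\end{align*}

On the square, $h_s=0$, $e_2=K/6$, $e_3=\zeta(3)/64$ and
$\mu L=\Gamma(1/4)^2e^{-\gamma_E}/\sqrt\pi$. For $N=3$ this gives
\begin{equation}
R=\frac1t-\frac12+\frac{K-1}2\,t
+\Big(\frac{17K}{12}-\frac{25}{24}-\frac{\zeta(3)}4\Big)t^2+O(t^3).
\label{R3}
\end{equation}
To pass to $\xi$ we use two published results. The first is the four-loop
beta function \cite{HB,BW},
\begin{align}
\mu\frac{d}{d\mu}\frac1t={}&\nu+\nu t+\frac{\nu(\nu+4)}4t^2\nonumber\\
&+\nu\Big[\frac{6+18\nu-\nu^2}{12}+\frac32\zeta(3)(\nu-1)\Big]t^3+\dots
\label{beta}
\end{align}
For $N=3$ it integrates to
$\ln(\mu/\Lambda)=1/t+\ln t+t/4+5t^2/24+O(t^3)$.
The second is the exact gap $1/\xi=8\Lambda/e$ \cite{HMN}. Eliminating $t$ with
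(\ref{R3}) gives (\ref{heis}). The slope measured in \cite{CADM} is therefore
$$
-2\pi\frac{\partial\rho_s}{\partial\ln L}=1+\frac1R+\frac{5-2K}{4R^2}
+\Big(\frac52-\frac{7K}3+\frac{\zeta(3)}2\Big)\frac1{R^3}+O(R^{-4}).
$$
We now derive (\ref{main}).\\

{\sl The expansion.} We work in $d=2-\epsilon$ dimensions, with $V=1$ and
$n=N-1$. Following \cite{H,HL}, we fix the direction of the magnetization by
writing ${\bf S}=(g_0\pi,\sqrt{1-g_0^2\phi})$, with $\phi=\pi^2$ and $\int\pi=0$.
Including the Faddeev--Popov factor, the untwisted action is
\begin{align}
&\int\Big[\frac12(\partial\pi)^2+\frac{g_0^2}8(\partial\phi)^2
+\frac{g_0^4}8\phi(\partial\phi)^2\Big]\nonumber\\
&\qquad+\frac{ng_0^2}2\int\phi+\frac{ng_0^4}8\Big[\int\phi^2+\Big(\int\phi\Big)^2\Big]+\dots
\label{action}
\end{align}
The generator ${\sf T}$ must then be averaged over the $n\nu/2$ generators that
fix the magnetization and the $n$ that move it. This splits the stiffness as
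$\rho_s=\rho_\parallel+\rho_\perp$:
\begin{align}
\rho_\parallel&=\nu\,(f_1+g_0^2f_2+g_0^4f_3+\dots),\nonumber\\
\rho_\perp&=g_0^{-2}-\nu\langle\phi\rangle/n-4\nu g_0^2\,y,\label{split}\\
4\nu y&=\Big\langle\Big(\int\partial_u\pi^1\,(\phi+g_0^2\phi^2/4+\dots)\Big)^2\Big\rangle .\nonumber
\end{align}
Here $f_l$ is the coefficient of $\lambda^2$ in the $l$-loop free energy when the
momenta of $\pi^1\pm i\pi^2$ are shifted by $\pm A$, with $A=\lambda u$.

A prime on a sum omits the zero mode. Complete sums of polynomials vanish in
dimensional regularization, so $\sum'1=-1$. The propagator $G(x)$ obeys
$-\Delta G=\delta-1$, and $G$ without an argument means $G(0)$. We put
$$
\eta=\epsilon G\to\frac1{2\pi},\qquad Z_s=\sump\frac1{p^{2s}},\qquad
M_s=\sump\frac{p\otimes p}{p^{2s+2}},
$$
$$
B_1=G-2M_1,\qquad B_2=4M_2-Z_2,\qquad B_3=6M_3-Z_3 .
$$
A matrix in a scalar equation stands for its $uu$ element. A superscript $\circ$
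denotes the traceless part. The $B_s$ are finite as $\epsilon\to0$. For $k=p+A$,
to second order in $\lambda$,
\begin{align*}
a&\equiv\sump\frac1{k^2}=G+\lambda^2B_2,& b&\equiv\sump\frac k{k^2}=\lambda B_1u,\\
\sump\frac1{k^4}&=Z_2+2\lambda^2B_3,&\sump\frac k{k^4}&=-\lambda B_2u .
\end{align*}

Let $\Pi(q)$ be the Fourier transform of $G(x)^2$, and let $G_2(x)$ have
transform $1/p^4$. We need $D=\int G^3$ and the matrices
\begin{align*}
W&=\int G\,\partial G\otimes\partial G,& W_2&=\int G^2\,\partial G\otimes\partial G,\\
P&=\sump\frac{q\otimes q\,\Pi}{q^4},& W'&=P+\int G_2\,\partial G\otimes\partial G .
\end{align*}
Integration by parts gives
\begin{equation}
\tr W=\frac{G^2-Z_2}2,\quad\tr W_2=\frac{G^3-D}3,\quad
\tr W'=GZ_2-Z_3+\frac D2,
\label{traces}
\end{equation}
and $\tr P=D$. At $d=2$ we use Zagier's identity (see \cite{DGV}),
\begin{equation}
D=Z_3+\zeta(3)/(4\pi)^3 .
\label{zag}
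\end{equation}
Differentiating it with respect to the metric at fixed area gives
$P^\circ=M_3^\circ$.\\

{\sl Reduction of the three-loop sums.} Consider four lines with momenta $k_i$
that add up to zero. Put $m_i=k_i^2$, $m=\sum m_i$ and $s_j=(k_1+k_j)^2$, so that
$s_2+s_3+s_4=m$. Write $[X]$ for the sum of $X/(m_1m_2m_3m_4)$, with the zero mode
omitted on each line. To the pair $(1,2)$ we attach
$$
\gamma=-k_1\cdot k_2,\qquad\Theta=-\gamma-k_1\otimes k_2-k_2\otimes k_1 .
$$
Primes denote the same objects for the pair $(3,4)$. Expanding the scalar
products shows that
\begin{equation}
s_3s_4=m_1m_2+m_3m_4-\tr\Theta\Theta'-\epsilon\gamma\gamma' .
\label{alg}
\end{equation}
With $q=k_1+k_2$ we also have $\tr\Theta=\epsilon\gamma$ and
$\Theta q=-m_1k_2-m_2k_1$.

From now on $\Theta$ and $\gamma$ are summed over their pair at fixed $q$, with
weight $1/(m_1m_2)$. Define
$$
j=\Theta q,\qquad\ell=j\cdot q/q^2,\qquad\chi=\gamma-\ell .
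$$
Decomposing $\Theta$ along and across $q$ gives
\begin{equation}
\tr\Theta\Theta'+\epsilon\gamma\gamma'
=\frac{2\,j\cdot j'}{q^2}+\frac{\epsilon}{1-\epsilon}\,\chi\chi'
+\tr\Theta_{TT}\Theta'_{TT}.
\label{key}
\end{equation}
The transverse traceless part $\Theta_{TT}$ vanishes identically at $d=2$. At large
$q$ it has no infinite-volume part and is $O(q^{-2})$. It therefore enters only
convergent sums, where it contributes $O(\epsilon)$, and we drop it. The vector $j$
is elementary, because each term of $\Theta q$ cancels a propagator. This
reduction is a $d$-dimensional counterpart of the holomorphic subgraph
reduction of \cite{DK}. The second term of (\ref{key}) has to be kept, since it
multiplies poles.\\

{\sl Unbroken generators.} Label the components by $i$, with shifts
$A_i=A,-A,0,\dots,0$. The one- and two-loop free energies are
$\frac12\sum_i\sum'\ln k^2$ and $\frac12\sum_i(\nu a_i-b_i^2)$. Hence
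\begin{equation}
f_1=B_1,\qquad f_2=\nu B_2-B_1^2 .
\label{f12}
\end{equation}
The first-order self-energy is $\Sigma_1=ak^2-2b\cdot k+\nu$.

At three loops, the chain graphs, the last term of (\ref{action}) and the sextic
vertex give, in that order and through $O(\lambda^2)$,
\begin{align*}
&-\frac14\sum_i\sump\frac{\Sigma_1^2}{k^4}
+\frac n4\Big\{\Big(\sum_ia_i\Big)^2+\sum_ia_i^2+\sum_i\sump\frac1{k^4}\Big\}\\
&-\frac12\Big\{\Big(\sum_ia_i\Big)^2+2\sum_ia_i^2+(n+2)G\sum_ib_i^2\Big\}.
\end{align*}
The coefficient of $\lambda^2$ in this expression is
\begin{equation}
f_3^{(0)}=(\nu^2-\nu-3)GB_2-(\nu+2)GB_1^2+B_1^3-2\nu B_1B_2+(1+\nu-\nu^2)B_3 .
\end{equation}
The remaining graph has four lines joining two quartic vertices. Its value is
\begin{equation}
-\frac1{16}\Big\{\sum_{i,i'}[s_2^2]_{A_i,-A_i,A_{i'},-A_{i'}}
+2\sum_i[s_2s_4]_{A_i,-A_i,A_i,-A_i}\Big\},
\label{ball}
\end{equation}
where the subscripts are the shifts of the four lines.

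Take general shifts $c_iA$, and put $\alpha=c_1+c_2=-c_3-c_4$, $\delta=c_1-c_2$ and
$\delta'=c_3-c_4$. By symmetry, the coefficient of $\lambda^2$ in $[s_3s_4]$ has the
form $U\alpha^2+U_1(\delta^2+\delta'^2)$. We evaluate the terms of (\ref{alg}) in turn,
writing $q=p+\alpha A$.

(i) Cancelling two propagators gives
$$
[m_1m_2]=-2a_3a_4+\sump(p+c_3A)^{-2}(p-c_4A)^{-2},
$$
and $[m_3m_4]$ is analogous.

(ii) We treat the term $p=0$ of $\tr\Theta\Theta'$ directly. Write $p$ as a complex
number with $u=1$, so that $\Psi(p)=p/p^2$ becomes $1/\bar p$. The traceless part of
$\Theta$ is then represented by the complex number
$$
\sump\frac1{(\bar p+c_1\lambda)(\bar p-c_2\lambda)}
=\frac{h_1}{2\pi}+\lambda^2\,\frac{\alpha^2+3\delta^2}4\,\frac{\hat h}{(2\pi)^2}+\dots
$$
The trace of a product of two such matrices is twice the real part of one number
times the conjugate of the other. We put $\omega=\Re(\hat h\bar h_1)/(2\pi)^3$.

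(iii) For $p\ne0$, with a dot denoting $u\cdot\partial_p$,
\begin{align*}
j&=\Psi(p+c_1A)+\Psi(p+c_2A)-b_1-b_2\\
&=2\Psi+\alpha\lambda(\dot\Psi-B_1u)+\tfrac14\lambda^2(\alpha^2+\delta^2)\ddot\Psi+\dots
\end{align*}
The vector $j'$ is the same with $\delta'$ in place of $\delta$. With $v=u\cdot p$,
the sum of $2j\cdot j'/q^2$ follows from
$$
\Psi\cdot\dot\Psi=-\frac v{p^4},\qquad\dot\Psi^2=\frac1{p^4},\qquad
\Psi\cdot\ddot\Psi=\frac{4v^2}{p^6}-\frac2{p^4}.
$$

(iv) The terms with an explicit $\epsilon$ are $\epsilon\gamma\gamma'$ at $p=0$ and
$\epsilon\chi\chi'/(1-\epsilon)$ elsewhere. The differences $\gamma-G$ and $\chi-G$ are
finite. At large $q$, $\chi$ is its infinite-volume value plus
$$
-\frac2{q^2}\Big(2+\sum_{\rm lines}\sump\frac{(k\cdot q)^2}{k^2q^2}\Big)+O(q^{-3}).
$$
The angular average of this term does not depend on the shifts. Neither, then,
do the poles of $\sum'(\chi-G)(\chi'-G)$. The shift-dependent part of (iv) thus tends
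to that of
$$
\eta\Big\{\sum_q(\gamma+\gamma')-\sump(\ell+\ell')\Big\}.
$$
Here $\sum_q\gamma=-b_1\cdot b_2$, and the coefficient of $\lambda^2$ in $\sum'\ell$ is
$\alpha^2(5M_2-\frac32Z_2-B_1^2)+\delta^2(M_2-\frac12Z_2)$.

The four contributions, with the signs of (\ref{alg}), are as follows.
\begin{center}\small
\begin{tabular}{c|l|l}
&contribution to $U$&contribution to $U_1$\\\hline
(i)&$-2GB_2+2M_3-Z_3$&$-GB_2+3M_3-\frac12Z_3$\\
(ii)&$-\omega$&$-\frac32\omega$\\
(iii)&$-56M_3+10Z_3-(24M_2-4Z_2)B_1-2GB_1^2$&$-4M_3+2Z_3$\\
(iv)&$-\eta(\frac32B_1^2-10M_2+3Z_2)$&$-\eta(\frac14B_1^2-M_2+\frac12Z_2)$
\end{tabular}
\end{center}

In (\ref{ball}), the coefficient of $\lambda^2$ in $[s_2s_4]_{A,-A,A,-A}$ is $4U$. For
the shifts $(A,-A,0,0)$ we write $s_2^2=s_2m-s_2s_3-s_2s_4$. Each of the two
products contributes $U+2U_1$. The first term is
$$
[s_2m]=\sump q^2\Big\{\Big(2a-\frac1{(q-A)^2}-\frac1{(q+A)^2}\Big)\Pi
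+\Big(2G-\frac2{q^2}\Big)\Pi_A\Big\},
$$
where $\Pi_A$ is the bubble with shifts $\pm A$. It obeys $\sum q^2\Pi_A=-2a-2b^2$ and
$\sum'\Pi_A=a^2-\sum'k^{-4}$. The coefficient of $\lambda^2$ in $[s_2m]$ is therefore
$-12GB_2-4GB_1^2+4B_3-8P+2D$. That of $[s_2^2]$ is $4S$, where
\begin{align*}
S={}&-GB_2+34M_3-7Z_3-2P+\tfrac12D+2\omega\\
&+(12M_2-2Z_2)B_1+\eta(B_1^2-6M_2+2Z_2).
\end{align*}
Summing over the components in (\ref{ball}), we obtain
\begin{equation}
f_3=f_3^{(0)}-nS-U .
\label{f3}
\end{equation}
The terms of (\ref{f3}) with an explicit $G$ add up to exactly $\nu Gf_2$.\\

{\sl Broken generators.} All shifts are now zero. We expand
$\langle\phi\rangle/n=G+g_0^2\phi_2+g_0^4\phi_3$ and $y=W+g_0^2y_3$. Since
$\Sigma_1=Gp^2+\nu$, we have $\phi_2=-G^2-\nu Z_2$.

Apart from the sunset graph, the second-order self-energy comes from the dressed
tadpole, the last term of (\ref{action}) and the sextic vertex:
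\begin{align*}
\Sigma_2={}&-p^2(G^2+\nu Z_2)-(\nu-1)G\\
&+n(n+1)G+n/p^2+(n+2)(G^2p^2-2G).
\end{align*}
The sunset follows from (\ref{ball}) by doubling line 1. By the symmetry among the
other three lines,
$$
\phi_3=\sump\Big(\frac{\Sigma_1^2}{p^6}-\frac{\Sigma_2}{p^4}\Big)
+\frac n2\Big[\frac{s_2m}{m_1}\Big]-\nu\Big[\frac{s_3s_4}{m_1}\Big].
$$
Cancelling propagators gives
\begin{align*}
[s_2m/m_1]&=\tfrac{10}3G^3-6GZ_2-\tfrac73D+2Z_3,\\
E\equiv[(m_1m_2+m_3m_4)/m_1]&=G^3-D-2GZ_2+Z_3 .
\end{align*}

Let $Q=\sum_q\gamma\gamma'$, with line 1 doubled. The identity
$$
4(k_1\cdot k_2)(k_3\cdot k_4)=(m_1+m_2)(m_3+m_4)-s_2(s_3+s_4)
$$
gives $[s_3s_4/m_1]=E-2Q$. By (\ref{alg}), $2Q$ is then the sum over $q$ of the left
side of (\ref{key}). For $q\ne0$ we have
$$
j=\Big(\frac1{q^4}-\frac\Pi2\Big)q,\qquad j'=\frac{2q}{q^2},\qquad
\gamma'=G-\frac1{q^2}-\frac{q^2\Pi}2 .
$$
From these, $\sum'2j\cdot j'/q^2=\ 4Z_3-2D$ and $\sum'\ell\ell'=2Z_3-D$. Also
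$\sum'\gamma\ell'=D$ and
$\sum'\gamma'\ell=-\frac16G^3+\frac32GZ_2-\frac13D-Z_3$. Since $\gamma\gamma'=GZ_2$ at $q=0$,
$$
\sump\chi\chi'=Q+\tfrac16G^3-\tfrac52GZ_2-\tfrac53D+3Z_3 .
$$
The term $q=0$ of $2Q$ is $4\tr M_1^\circ M_2^\circ+\eta Z_2$. Equation (\ref{key}) is
thus a linear equation for $Q$. Up to $O(\epsilon)$, its solution and the resulting
$\phi_3$ are
\begin{align}
2Q&=\frac{\epsilon G^3}{3(2-3\epsilon)}+4\tr M_1^\circ M_2^\circ-\frac32\eta Z_2+4Z_3-2D,
\nonumber\\
\phi_3&=\frac{2-\nu}3G^3+\nu(2-\nu)GZ_2+\nu(\nu-1)Z_3-\frac{\nu+7}6D+2\nu Q .
\label{phi3}
\end{align}

Three kinds of graph contribute to $y_3$. The tadpoles of $\phi^2$ in (\ref{split})
give $(\nu+3)GW$. The insertion of $\Sigma_1$ gives $-3GW-\nu W'$. In the third kind,
a quartic vertex joins two of the three lines, with total momentum $q$.

For the last graph, put $k_-=(k_1-k_2)/2$ and
$\Omega(q)=\sum k_-\otimes k_-/(m_1m_2)$. Let $i$ be the index of the current and $l$
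that of the spectator line. On the other two indices $j,j'$, the current vertex is
$$
-q_u\big[\delta^{il}\delta^{jj'}-\tfrac12(\delta^{ij}\delta^{lj'}+\delta^{ij'}\delta^{lj})\big]
+(k_-)_u\,(\delta^{ij}\delta^{lj'}-\delta^{ij'}\delta^{lj}).
$$
The first tensor has squared trace $n\nu^2$ and squared norm $\frac32n\nu$. The second
has squared norm $2n\nu$. Contracting with the quartic vertex gives
$$
-\frac14\sump\frac1{q^2}\Big\{q_u^2\Big[\big(\nu-\tfrac32\big)q^2\Pi^2
+6\Pi\Big(G-\frac1{q^2}\Big)\Big]-8\,\Omega^2\Big\}.
$$
Altogether,
\begin{equation}
y_3=(\nu-3)GW-\nu W'-\big(\nu-\tfrac32\big)W_2+\tfrac32P+2\sump\frac{\Omega^2}{q^2}.
\label{y3}
\end{equation}

Now $\Omega=\frac14q\otimes q\,\Pi+\frac12(\Theta+\gamma)$, so
$\sum'\Omega/q^2=\frac32W$. Let $P_L$ and $P_T$ project along and across $q$. Using
$\ell=2/q^2$,
$$
2\Omega=G+\frac{P_L}{q^2}+\psi P_T+\Theta_{TT},\qquad
\psi=\frac{\eta-3/q^2-q^2\Pi/2}{1-\epsilon}.
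$$
We separate the pole $G$ before dropping $\Theta_{TT}$. This gives
\begin{align*}
2\sump\frac{\Omega^2}{q^2}={}&-\frac{G^3}2+3GW+\frac{M_3}2+\frac12\sump\frac{\psi^2P_T}{q^2},\\
(1-\epsilon)^2\sump\frac{\psi^2P_T}{q^2}={}&\eta^2(G-M_1)-6\eta(Z_2-M_2)+9(Z_3-M_3)\\
&-2\eta(\tr W-W)+3(D-P)+\tr W_2-W_2 .
\end{align*}
With (\ref{traces}), the trace of (\ref{y3}) is
\begin{align}
\tr y_3={}&\Big(\frac\nu6-\frac12+\frac1{6(1-\epsilon)}\Big)G^3
-\frac32\nu GZ_2-\frac52\eta Z_2\nonumber\\
&+(\nu+5)Z_3+\frac{14-\nu}6D .
\label{try}
\end{align}

The traceless parts of $W$, $W_2$ and $W'$ are finite. At $d=2$, the transform of
$(\partial G\otimes\partial G)^\circ$ is $\Theta^\circ/2=(2/q^2-\eta/2)P_L^\circ$ for $q\ne0$,
and it is $M_1^\circ$ at $q=0$. Therefore
$$
W^\circ=2M_2^\circ-\tfrac\eta2M_1^\circ,\quad
W'^\circ=3M_3^\circ-\tfrac\eta2M_2^\circ,\quad
W_2^\circ=Z_2M_1^\circ+2M_3^\circ-\eta W^\circ ,
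$$
and
\begin{align}
y_3^\circ={}&\nu GW^\circ+(1-\nu)Z_2M_1^\circ-(2+5\nu)M_3^\circ\nonumber\\
&+\big(3+\tfrac52\nu\big)\eta M_2^\circ-\tfrac12(1+\nu)\eta^2M_1^\circ .
\label{y3o}
\end{align}

{\sl Renormalization.} We choose $\mu$ so that $2\pi G=\mu^{-\epsilon}/\epsilon$. In the
$\overline{\rm MS}$ scheme, $\mu$ is then the mass whose infinite-volume propagator
agrees with $G(x)$ as $x\to0$. These propagators behave as
$-\frac1{2\pi}\ln(\mu e^{\gamma_E}|x|/2)$ and $-\frac1{2\pi}\ln(2\pi|\eta_D|^2|x|/L)$, which
gives (\ref{mu}). The bare coupling implied by (\ref{beta}) is
\begin{equation}
\frac{2\pi\mu^\epsilon}{g_0^2}=\frac1t+\frac\nu\epsilon+\frac{\nu t}{2\epsilon}
+\nu t^2\Big(\frac{\nu+4}{12\epsilon}-\frac\nu{6\epsilon^2}\Big)+\dots
\label{bare}
\end{equation}

We now multiply each $l$-loop quantity by $(2\pi)^l$. In effect $\eta=1$,
$G=1/\epsilon$, $Z_s=e_s$ and $D=e_3+\zeta(3)/8$. The traceless matrices
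$X_s=2M_s^\circ$ have $uu$ element $\Re h_s$. They satisfy $X_1^2=|h_1|^2$ and
$(X_1X_2)_{uu}=\Re h_2\bar h_1$, and $B_1=-\frac12-X_1$.

In $\rho_\parallel$, the term $\nu Gf_2$ of $f_3$ is cancelled by (\ref{bare}). From
(\ref{f12}) and (\ref{f3}),
$$
2\pi\rho_\parallel=\nu B_1+\nu t(\nu B_2-B_1^2)
+\nu t^2(r_0^\parallel+\nu r_1^\parallel+\nu^2r_2^\parallel),
$$
where
\begin{align*}
r_0^\parallel={}&\tfrac1{16}\zeta(3)-3e_2+\tfrac{21}2e_3-|h_1|^2\\
&+\Re\big[14h_3-5h_2-(\tfrac14+4e_2+|h_1|^2)h_1-(6h_2+\hat h)\bar h_1\big],\\
r_1^\parallel={}&-\tfrac14+\tfrac1{16}\zeta(3)+4e_2-\tfrac{15}2e_3-|h_1|^2\\
&+\Re\big[-13h_3+8h_2+(6e_2-1)h_1+(10h_2-2\hat h)\bar h_1\big],\\
r_2^\parallel={}&-2e_3-3\Re h_3 .
\end{align*}

In $\rho_\perp$, the term $\nu GW^\circ$ of (\ref{y3o}) cancels in the same way. By
(\ref{phi3}) and (\ref{try}), the isotropic parts are
\begin{align*}
Y_2\equiv\phi_2+\frac4d\tr W={}&\frac1{\epsilon(2-\epsilon)}-\Big(\nu+\frac2d\Big)e_2,\\
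Y_3\equiv\phi_3+\frac4d\tr y_3={}&\frac\nu{3\epsilon^2}+\frac{\nu+1}{3\epsilon}+\frac{5\nu}{12}
+\frac12-\Big(\frac{\nu(\nu+1)}\epsilon+3\nu+5\Big)e_2\\
&+(\nu^2+5\nu+10)e_3+\frac{7-5\nu}2D+2\nu\Re h_2\bar h_1 .
\end{align*}
They enter $2\pi\rho_\perp$ as $-\nu tY_2+\nu t^2(\nu Y_2/\epsilon-Y_3)$. All their poles
cancel against (\ref{bare}), leaving
\begin{align*}
2\pi\rho_\perp={}&\frac1t+\nu t\big[-\tfrac14+(\nu+1)e_2+\Re(h_1-4h_2)\big]\\
&+\nu t^2(r_0^\perp+\nu r_1^\perp-\nu^2e_3),\\
r_0^\perp={}&-\tfrac12-\tfrac7{16}\zeta(3)+5e_2-\tfrac{27}2e_3
+\Re\big[4h_3-6h_2+(1-2e_2)h_1\big],\\
r_1^\perp={}&-\tfrac7{24}+\tfrac5{16}\zeta(3)+\tfrac52e_2-\tfrac52e_3\\
&+\Re\big[10h_3-5h_2+(1+2e_2)h_1-2h_2\bar h_1\big].
\end{align*}
The sum $\rho_\parallel+\rho_\perp$ is (\ref{main}).\\

{\sl Other symmetric spaces.} Let the spins take values in a compact irreducible
symmetric space of dimension $n$. Define $\rho_s$ as the sum of the twist responses
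over an orthonormal basis of generators, divided by the sum of the squared lengths
of their Killing vectors $\mathcal K$. For a sphere this is the definition above.

Use normal coordinates about the centre of mass of the spins. The vertices and the
Faddeev--Popov factor are then universal series in the curvature. The sum over
generators turns $\mathcal K\otimes\mathcal K$ into the metric and
$\nabla\mathcal K\otimes\nabla\mathcal K$ into the curvature. An $l$-loop graph is
therefore a universal number times a connected contraction of $l$ curvature
tensors, divided by $n$. Put
$$
{\rm Ric}=\kappa_1g,\qquad\kappa_2=\frac{R_{abcd}R_{abcd}}{2n},\qquad
\kappa_3=\frac{R_{abcd}R_{cdef}R_{efab}}{4n}.
$$
Since the curvature is parallel, the Lichnerowicz identity expresses the other
cubic contraction through $\kappa_3$ and $\kappa_1\kappa_2$. The $l$-loop term thus
contains only $l$ invariants for $l\le3$.

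On the unit sphere $\kappa_1=\kappa_2=\kappa_3=\nu$, so the $N$-dependence of
(\ref{main}) fixes every coefficient. The general three-loop stiffness is
(\ref{main}) with the replacements
\begin{align*}
\text{order }t^0:&\quad\nu\to\kappa_1,\\
\text{order }t^1:&\quad(\nu,\nu^2)\to(\kappa_2,\kappa_1^2),\\
\text{order }t^2:&\quad(\nu,\nu^2,\nu^3)\to(\kappa_3,\kappa_1\kappa_2,\kappa_1^3).
\end{align*}

{\sl Comparison with independent calculations.} The cancellation of the poles
reproduces the three-loop beta function of \cite{HB}. The finite parts can be tested
on a long torus. Take $\tau=i\tau_2$, $w=\pi\tau_2/6\gg1$, and $u$ along the long side.
Up to exponentially small terms, $h_1=w-\frac12$, $\hat h=w^2/5$ and
\begin{align*}
e_2&=\frac{w^2}5+\frac{\zeta(3)}{24w},&h_2&=\frac{w^2}5-\frac{\zeta(3)}{48w},\\
e_3&=\frac{2w^3}{35}+\frac{\zeta(5)}{384w^2},&h_3&=\frac{2w^3}{35}-\frac{\zeta(5)}{576w^2}.
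\end{align*}
Let $t_L$ be the coupling at the scale $\mu e^w=4\pi e^{-\gamma_E}/L$. Then (\ref{main})
becomes
\begin{align}
2\pi\rho_s={}&\frac1{t_L}-2\nu w
+\nu t_L\Big[\frac45(\nu-2)w^2-\frac34+\frac{(\nu+3)\zeta(3)}{24w}\Big]\nonumber\\
&+\nu t_L^2\Big[\frac{16}{35}(\nu-2)(\nu+3)w^3-1-\frac{19\nu}{24}\nonumber\\
&\qquad\quad+\frac{\nu^2+16\nu-12}{24}\zeta(3)+O(w^{-1})\Big].
\label{long}
\end{align}
For $u$ along the short side, all positive powers of $w$ cancel, as they must.

A long torus behaves as a quantum rotor. Its levels are $C/2I+\Phi C^2+\dots$, where
$C$ is the Casimir invariant \cite{NW2}, and $\rho_s=\tau_2\langle C\rangle/n$. With
$z=\tau_2L/2I$, the heat trace of the sphere has the expansion
$$
\ln\tr e^{-zC}={\rm const}-\frac n2\ln z
+n\nu\Big[\frac z6-\frac{(\nu-2)z^2}{180}-\frac{(\nu-2)(\nu+3)z^3}{2835}+\dots\Big].
$$
It reproduces all the positive powers of $w$ in (\ref{long}).

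The term $\Phi C^2$ adds $\tau_2^2L\Phi\,[-(\nu+3)/2z^3+n\nu/6z^2]$ to $\rho_s$.
Matching the terms in $1/w$ and $w^0$ gives
\begin{align*}
L\Phi&=-\frac\pi4\nu\zeta(3)t_L^4,\\
\frac{2\pi I}L&=\frac1{t_L}-\frac34\nu t_L
-\nu t_L^2\Big[1+\frac{19\nu}{24}-\frac{\nu^2+6\nu-4}8\zeta(3)\Big].
\end{align*}
The mass gap on a strip of width $L$ is $E_1=n/2I+\Phi n^2$. Hence
\begin{equation}
\frac{LE_1}{\pi n}=t_L+\frac34\nu t_L^3
+\nu t_L^4\Big[1+\frac{19\nu}{24}-\frac{\nu^2+8\nu-2}8\zeta(3)\Big]+O(t_L^5).
\label{gap}
\end{equation}
The term in $t_L^3$ is the two-loop result of L\"uscher, Weisz and Wolff \cite{LWW}.

If the left side of (\ref{gap}) is used as the coupling, the coefficient of $t^3$ in
(\ref{beta}) changes by $2\nu$ times the coefficient of $t_L^4$ in (\ref{gap}). It
becomes
$$
\frac\nu4\Big[-\zeta(3)\nu^3+\big(6-8\zeta(3)\big)\nu^2
+\big(14+8\zeta(3)\big)\nu+2-6\zeta(3)\Big].
$$
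The four constants are $-1.2020569$, $-3.6165$, $23.616$ and $-5.2123414$.
Shin \cite{Shin} obtained $-1.2020569$, $-3.63(1)$, $23.6(1)$ and $-5.2123414$ from a
numerical evaluation of the three-loop graphs on the strip. The second constant
differs from his by $1.4$ times the quoted error, and the other three agree within
his precision.

\end{document}
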